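# A short proof of the rigidity of interfaces in the Falicov–Kimball model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta, Messager and Nachtergaele proved that the 100 and 111 interfaces of the half-filled three-dimensional Falicov–Kimball model are rigid at strong coupling and low temperature. We give a short, self-contained proof of both results in the same range of parameters. One Peierls argument treats both orientations. Its contour is a connected set of lattice columns that maximizes the number of defects minus a small multiple of its size. We need no rhombus tilings, groups of walls or cluster expansion theorem.

## 1. The theorem

Let $\mathbb L=(\mathbb Z+\frac12)^3$. We treat two cases together:
$$\text{case 100:}\quad \ell(x)=x_3,\ \ \tau=\beta/U;\qquad\quad \text{case 111:}\quad \ell(x)=x_1+x_2+x_3,\ \ \tau=\beta/U^3 .$$
Put $g=\operatorname{sgn}\ell$, and let $\Pi$ be the plane $\{\ell=0\}$. Write $\sigma_x=1$ if there is an ion at $x$ and $\sigma_x=-1$ otherwise. The staggered spins are $s_x=(-1)^{x_1+x_2+x_3-1/2}\sigma_x$.

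The volume is $\Lambda=K\cap\mathbb L$, where $K$ is one of the following:

- a *prism* $\{p+t\nu: p\in K_0,\ |t|\le t_0\}$, where $\nu$ is a unit normal to $\Pi$, the set $K_0\subset\Pi$ is compact and convex, and $t_0$ is at least the inradius of $K_0$;
- in case 111, any closed axis-parallel *box*.

In both cases this includes centred cubes, and it allows the dimension normal to $\Pi$ to tend to infinity first. These are the limiting procedures in [DMN].

A configuration $s$ is *admissible* if $s=g$ outside $\Lambda$. The electrons live on any finite set $\Delta$ containing all sites within two steps of $\Lambda$. Up to a constant, the Hamiltonian at half-filling ($\mu_e=\mu_i=U$) is
$$\mathcal H(s)=-\sum_{x,y\in\Delta,\ |x-y|=1}c_x^\dagger c_y+U\sum_{x\in\Delta}\sigma_x\big(c_x^\dagger c_x-\tfrac12\big).$$
Let $\mu(s)\propto\operatorname{Tr}e^{-\beta\mathcal H(s)}$ be the resulting probability measure on admissible configurations.

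**Theorem.** *There are absolute constants $U_0,\tau_0,C$ such that in both cases, for $U\ge U_0$, $\tau\ge\tau_0$, all $\Lambda,\Delta$ as above and all $x\in\mathbb L$,*
$$\mu\big(s_x\ne g(x)\big)\le Ce^{-\tau/40}.$$

As $\Delta\uparrow\mathbb L$, the measure $\mu$ converges to the Gibbs measure in $\Lambda$ of the effective ionic interaction with boundary condition $g$ (see Lemma 2). The bound is uniform, so every thermodynamic limit satisfies
$$\langle s_x\rangle\ge1-2Ce^{-\tau/40}\ \text{ if }\ell(x)\ge\tfrac12,\qquad \langle s_x\rangle\le-1+2Ce^{-\tau/40}\ \text{ if }\ell(x)\le-\tfrac12 .$$
This gives Theorems 1 and 2 of [DMN].

### Previous work

The only earlier proof of the 111 result that I know is the original one [DMN], reviewed in [N]. It controls the effective interaction through a fermionic path representation and a space-time cluster expansion. It then proves convergence of a second cluster expansion, for decorated contours. Finally it projects the interface onto a rhombus model with three ground states, which it analyses using three successive kinds of contours. For the 100 interface it appeals to Dobrushin's argument [D].

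Van Beijeren's short proof for the Ising model [vB] needs ferromagnetic correlation inequalities and a reflection in the interface plane. Neither is available for the present 111 problem. The perturbation theory of [BCF] requires the classical limit to have a rigid interface already, which fails here.

### What is new

The result is due to [DMN]. The proof is simplified in three ways.

1. **Projection along a coordinate axis.** We do this for the 111 interface too. Changing the height of a piece of interface then moves nothing in the projection, so shifted pieces cannot collide. The rhombus model disappears, and the two orientations become one problem.
2. **A contour defined by maximization.** One inequality, (7) below, controls the surrounding walls, the long-range interaction and the boundary of $\Lambda$. It does the work of Dobrushin's groups of walls [D] and of the wall clusters of [GL].
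3. **Direct reductions.** The electrons are removed by the Taylor series of one matrix function. The bulk excitations are removed by a short induction with nonnegative weights.

Several ideas are borrowed. Formula (2) is due to Kennedy and Lieb [KL], and its strong-coupling expansion is classical [LM]. The form of Proposition 5, and the idea of erasing walls and shifting the remainder, are Dobrushin's. Section 4 decorates contours as in [DMN], makes the weights nonnegative in the manner of [FK], and uses a recursion of the type in [GK]. Our contour is a variant of a greedy lattice animal [CGGK]. No result of these papers is assumed.

Throughout, $C$ denotes absolute constants, and $U_0,\tau_0$ are taken sufficiently large.

## 2. Notation

**Edges.** Two lattice edges are *adjacent* if they share a site or lie on a common plaquette. Each edge $f$ has 14 neighbours, and $\bar f$ is the set consisting of $f$ and its neighbours. We measure $\ell(f)$ and Euclidean distances between edges at midpoints, so adjacent edges are at distance at most 1. Let $\operatorname{Ball}(f,r)$ be the set of edges within distance $r$ of $f$.

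In a graph of degree at most $d$, at most $d^{2m}$ connected sets of size $m$ contain a given vertex, as one sees by walking around a spanning tree. For sets of edges this is at most $200^m$.

**Columns.** A *column* is a vertical line of sites, identified with $u=(x_1,x_2)$. Distance and connectedness of columns refer to the maximum norm, so each column has eight neighbours. The *block* of $u$ is the union of $u$ and its neighbours. Two columns are *side by side* if they differ by $\pm e_1$ or $\pm e_2$. A *row* is a line of columns in direction $e_1$ or $e_2$.

The edge $\{y,y+e_i\}$ lies *over* the column of $y$. So do a plaquette whose coordinatewise smallest corner is $y$, and a pair of collinear edges meeting at $y$. An object over $u$ is contained in the block of $u$. Adjacent edges lie over equal or neighbouring columns.

Let $p_u$ be the point where the vertical line through $u$ meets $\Pi$, and let
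$$\rho(u)=\operatorname{dist}(p_u,\mathbb L\setminus\Lambda)\ge\tfrac12 .$$
Call $u$ *pinned* if both sites $p_u\pm e_3/2$ lie outside $\Lambda$. The shape of $\Lambda$ enters only through the next lemma.

**Lemma 1.** *(a) Every site outside $\Lambda$ starts a lattice half-line that avoids $\Lambda$ and on which $g$ is constant.*

*(b) Every column $u$ starts a half-row in which all unpinned columns are among the first $6\rho(u)$.*

*Proof.* Call a half-space $\{z:a\cdot z>b\}$ with $|a|=1$ *lateral* if it misses $K$ and $a$ is parallel to $\Pi$ (for a prism) or to an axis (for a box). A point outside $K$ lies in a lateral half-space, unless $K$ is a prism and the point is farther than $t_0$ from $\Pi$.

(a) By symmetry, suppose that the site has $\ell>0$. If it lies in a lateral half-space, some $a_i$ is nonnegative, and we follow $e_i$. Otherwise we follow $e_3$.

(b) The closed ball of radius $\rho=\rho(u)$ about $p_u$ contains a point outside $K$. For a prism with $\rho>t_0$, it contains a point of $\Pi\setminus K_0$. So it always meets a lateral half-space, and $a\cdot p_u>b-\rho$.

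A step along a row moves $p_u$ by $\pm(e_i-\ell(e_i)e_3)$, with $i=1,2$. One of these four vectors has inner product at least $\frac12$ with $a$. (For a 111 prism, use $(a_1-a_3)^2+(a_2-a_3)^2=1+3a_3^2$.) Every column at least $2\rho+1$ steps away in that direction is pinned. Finally, $2\rho+2\le6\rho$. ∎

## 3. Removing the electrons

An edge is *broken* if $s$ differs at its ends. Let $X$ be the set of broken edges. A plaquette is *full* if all its edges are broken, and *straight* if exactly two are broken and they are opposite. Counting only objects with a site in $\Lambda$, let

- $N$ be the number of broken edges;
- $P$ and $Q$ be the numbers of perpendicular and of collinear pairs of broken edges sharing a site;
- $R$ and $S$ be the numbers of full and of straight plaquettes.

Define
$$H_0=\frac{\beta}{2U}N\quad(100),\qquad H_0=\Big(\frac{\beta}{2U}-\frac{35\beta}{8U^3}\Big)N+\frac{\beta}{U^3}\Big(\frac S4+\frac Q2+2R\Big)\quad(111).\tag{1}$$
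The coefficient of $N$ is at least $J:=\beta/(3U)\ge\tau/3$. Fix $\lambda=10^{-7}$.

**Lemma 2.** *We have $\mu\propto\exp\big(-H_0(X)-\sum_B\Phi_B(X)\big)$, where $B$ runs over finite connected edge sets, and*
$$|\Phi_B|\le\theta\lambda^{|B|},\qquad\theta:=C\tau U^{-2}.$$
*Here $\Phi_B(X)$ is defined for every edge set $X$ and depends only on $X\cap B$. It vanishes unless $B$ lies in $\Delta$. For $B$ in $\Delta$ it is given by a translation-invariant rule independent of $\Lambda$ and $\Delta$.*

*Proof.* On $\Delta$, let $T$ be the adjacency matrix, $M$ the adjacency matrix of the broken edges, and $\Sigma=\operatorname{diag}(\sigma_x)$. Across an edge, $\sigma_x\sigma_y$ is $1$ if the edge is broken and $-1$ otherwise. Hence $\Sigma T+T\Sigma=2\Sigma M=2M\Sigma$. The one-particle matrix $D=U\Sigma-T$ therefore satisfies
$$D^2=U^2(1+V),\qquad V=U^{-2}T^2-2U^{-1}\Sigma M,\qquad\|V\|<\tfrac12 .$$
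Since $\mathcal H=\sum D_{xy}c_x^\dagger c_y-\frac12\operatorname{Tr}D$, diagonalizing $D$ gives
$$\operatorname{Tr}e^{-\beta\mathcal H}=\det\big(2\cosh(\beta D/2)\big)=e^{\operatorname{Tr}F(V)},\tag{2}$$
where
$$F(y)=\tfrac{\beta U}2\sqrt{1+y}+\log\big(1+e^{-\beta U\sqrt{1+y}}\big).$$
On the disc $|y|\le\frac12$, the logarithm is analytic and bounded by $2e^{-\beta U/2}$. As $\beta\ge U$, Cauchy's estimate gives $F(y)=\frac{\beta U}2\sum a_ny^n$ with $|a_n-\binom{1/2}n|\le2^nU^{-4}$.

Expand $V^n$ into words. The trace of a word with $j$ letters $\Sigma M$ and $n-j$ letters $T^2$ is a sum over closed walks of length $m=2n-j$, and it carries the factor $U^{-m}$. The lattice is bipartite, so $m$ and $j$ are even. Discard the words with $j=0$, which give constants. In the others, pair consecutive factors $\sigma_x$ along the walk. This expresses each term, in a translation-invariant way, as a function of which edges of the walk are broken.

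Group the walks by their edge set $B$. For each $m$ there are at most $C^m$ words and walks with a given $B$. They contribute at most $\beta U(C/U)^m$, and they contribute nothing if $m<|B|$. So for $m_0=4$ or $6$, the terms with $m\ge m_0$ contribute at most $C\beta U^{1-m_0}\lambda^{|B|}$.

In the terms with $m\le4$, replace $a_n$ by $\binom{1/2}n$. The error is $O(\beta U^{-5})$ for each $B$. Their contribution to $-\operatorname{Tr}F(V)$ becomes
$$\frac{\beta}{4U}\operatorname{Tr}M^2-\frac{3\beta}{8U^3}\operatorname{Tr}M^2T^2+\frac{5\beta}{16U^3}\operatorname{Tr}M^4 .$$
Up to additive constants, counting closed walks gives
$$\operatorname{Tr}M^2=2N,\qquad\operatorname{Tr}M^2T^2=12N+4P+2Q,\qquad\operatorname{Tr}M^4=2N+4P+4Q+8R .$$
Counting corners plaquette by plaquette gives $P=2N-S+2R$, again up to a constant. These identities yield (1), with $m_0=4$ in case 100 and $m_0=6$ in case 111. The remaining terms and the errors define $\Phi_B$. ∎

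The coefficients of $Q,R,S$ agree with [DMN]. The $U^{-3}$ correction to the coefficient of $N$ differs from theirs, but its value plays no role.

## 4. Removing the bubbles

A *cut* is an edge set containing an even number of edges of every plaquette. Equivalently, it is the set of broken edges of some configuration. The components of a cut are cuts, and $H_0$ is additive over them. A finite cut is the edge boundary of a unique finite set of sites, its *interior*.

The broken edges of $g$ over two side-by-side columns form a connected set. Hence the cut $X$ of an admissible $s$ has exactly one infinite component $I$, and $X\setminus I$ is finite. We call $I$ the *interface* and the other components *bubbles*.

By Lemma 1(a), the interior of a bubble lies in $\Lambda$. Flipping the interiors of all bubbles in turn therefore gives an admissible configuration $\eta$ with cut $I$. Thus the interfaces are exactly the connected cuts of admissible configurations.

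Say that a finite cut $Y$ is *compatible* with $I$ if every $f\in Y$ has an end in $\Lambda$ and satisfies $\bar f\cap I=\emptyset$. By Lemma 1(a), such a cut also has its interior in $\Lambda$. So admissible configurations correspond bijectively to interfaces $I$ together with compatible cuts $Y$. Note that $H_0(Y)\ge J|Y|$.

**Lemma 3.** $\mu(s_x\ne\eta_x)\le Ce^{-\tau/6}$.

*Proof.* On this event, $x$ is interior to a bubble $Y$. Flipping the interior of $Y$ lowers $H_0+\sum\Phi_B$ by at least $(J-\theta)|Y|\ge\tau|Y|/6$. So a given $Y$ occurs with probability at most $e^{-\tau|Y|/6}$. If $|Y|=m$, then $Y$ contains one of the first $m$ vertical edges above $x$, which leaves at most $m\,200^m$ choices. Sum over $m$. ∎

To describe the law of $I$, we use a simple fact about nonnegative weights. Let $w$ be a summable function on finite connected edge sets, with
$$0\le w(\gamma)\le5000^{-|\gamma|}.\tag{3}$$
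Let $Z(w)$ be the sum of $\prod w(\gamma)$ over finite families of pairwise disjoint sets. Let $w^f$ be $w$ with the weights of all sets containing $f$ replaced by zero. Put $L(w,f)=\log\big(Z(w)/Z(w^f)\big)$.

**Lemma 4.** *We have $0\le L\le1$. If two such functions $w,w'$ agree on all subsets of $\operatorname{Ball}(f,r)$, then $|L(w,f)-L(w',f)|\le2^{-r}$.*

*Proof.* Clearly $L\ge0$. List each $\gamma\ni f$ as $f_1=f,f_2,\dots,f_m$. Separating the set that contains $f$ and telescoping, we get
$$e^{L(w,f)}=1+\sum_{\gamma\ni f}w(\gamma)\exp\Big(-\sum_{i=2}^{m}L\big(w^{f_1\cdots f_{i-1}},f_i\big)\Big).$$
This gives $L\le1$, which proves the second claim for $r\le0$.

Now induct on $\lceil r\rceil$. The terms of $\gamma$ for $w$ and $w'$ differ by at most $5000^{-m}m\,2^{m-r}$. For $m>r$ this follows from (3). For $m\le r$ it follows from $w(\gamma)=w'(\gamma)$ and the induction hypothesis at radius $r-m$. Since $\sum_m m(400/5000)^m<1$ and $\log$ is 1-Lipschitz on $[1,\infty)$, the claim follows. ∎

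**Proposition 5.** *The law of the interface has the form*
$$\mu(I)\propto\exp\Big(-H_0(I)+\sum_{f\in I}\psi(f,I)\Big),\qquad|\psi|\le1+\theta,$$
*with finitely many nonzero terms. Suppose that a translation $z\in\mathbb Z^3$ maps $I\cap\operatorname{Ball}(f,r)$ onto $I'\cap\operatorname{Ball}(f+z,r)$, and that either $z=0$ or all edges of both balls lie in $\Lambda$. Then*
$$|\psi(f,I)-\psi(f+z,I')|\le2(1+\theta)2^{-r}.\tag{4}$$

*Proof.* For an arbitrary edge set $I$, put
$$\Xi(I)=\sum_{Y\text{ compatible with }I}\exp\Big(-H_0(Y)-\sum_B\big[\Phi_B(I\cup Y)-\Phi_B(I)\big]\Big)$$
and $G(I)=\log\Xi(I)-\sum_B\Phi_B(I)$. For interfaces, $\mu(I)\propto e^{-H_0(I)+G(I)}$.

*Nonnegative weights.* Let $b_B=2\theta\lambda^{|B|}$, and let $b=\sum_{B\ni f}b_B$, which does not depend on $f$. Define $q_B$ by
$$1+q_B=\exp\big(b_B|B\cap Y|-\Phi_B(I\cup Y)+\Phi_B(I)\big),$$
so that $1\le1+q_B\le e^{2b_B|B\cap Y|}$. Expanding $\prod_B(1+q_B)$ gives
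$$\Xi(I)=\sum_{(Y,\mathcal B)}e^{-H_0(Y)-b|Y|}\prod_{B\in\mathcal B}q_B,$$
where $\mathcal B$ runs over finite families of sets $B$ that meet $Y$.

Consider the intersection graph of the sets $\bar f$ ($f\in Y$) and $B\in\mathcal B$. Each of its components uses whole components of $Y$, and the summand factorizes over the components of this graph. Hence $\Xi(I)=Z(w_I)$, where $w_I(\gamma)$ is the sum of the terms whose intersection graph is connected and whose sets have union $\gamma$. This weight depends on $I$ only through $I\cap\gamma$. For $\gamma$ in $\Lambda$ it is given by a translation-invariant rule.

*Verification of (3).* Let $\kappa=10^4$. By Bernoulli's inequality,
$$\prod_B\big(1+\kappa^{|B|}q_B\big)\le\exp\Big(4\theta\sum_B(\kappa\lambda)^{|B|}|B\cap Y|\Big)\le e^{\theta|Y|}.$$
Since $|\gamma|\le15|Y|+\sum_{B\in\mathcal B}|B|$, we obtain
$$\kappa^{|\gamma|}w_I(\gamma)\le\sum_{Y\subset\gamma}\big(\kappa^{15}e^{-J+\theta}\big)^{|Y|}\le2^{|\gamma|}.$$
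This is (3). The weights are summable, because $w_I(\gamma)=0$ unless $\gamma$ touches $\Lambda$.

*Telescoping.* Order the edges lexicographically by midpoint. For $f\in I$, let $I_{\le f}$ and $I_{<f}$ be the corresponding initial parts of $I$, and define $\psi(f,I)=G(I_{\le f})-G(I_{<f})$. As $G$ depends on finitely many edges, $\sum_f\psi(f,I)=G(I)-G(\emptyset)$.

Adding $f$ changes only the weights of sets containing $f$. Therefore
$$\psi(f,I)=L(w_{I_{\le f}},f)-L(w_{I_{<f}},f)-\sum_{B\ni f}\big[\Phi_B(I_{\le f})-\Phi_B(I_{<f})\big].$$
The order is translation invariant, so both bounds follow from Lemmas 2 and 4. ∎

## 5. The Peierls argument

Fix $x$, and let $I$ be an interface whose configuration satisfies $\eta_x\ne g(x)$. We construct a much more probable interface $I'$.

### 5.1 Defects and heights

The *flat* configurations are $g_j=\operatorname{sgn}(\ell-j)$, $j\in\mathbb Z$. They are the vertical translates of $g$.

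For a broken edge, let $\phi=\ell(\text{plus end})-\ell(\text{minus end})\in\{-1,0,1\}$. Call the edge *wrong* if $\phi\ne1$. A *defect* is a wrong edge or, in case 111 only, a straight plaquette.

The sum of $\phi$ along any lattice line is the same for all admissible configurations. So $N=\text{const}+\sum_{\text{wrong}}(1-\phi)$, and (1) gives
$$H_0=\text{const}+\text{a sum of nonnegative, translation-invariant local costs}.\tag{5}$$
The costs are carried by the defects and, in case 111, by the full plaquettes and collinear broken pairs. Flat configurations contain none of these objects. Each defect costs at least $\tau/4$.

Let $n(u)$ be the number of defects of $\eta$ contained in the block of $u$, and write $n(A)=\sum_{u\in A}n(u)$. Define the *height* by
$$h(u)=\tfrac12\sum_{y\in u}\big(g(y)-\eta_y\big).$$
Both $n$ and $h$ are integer valued and finitely supported.

**Lemma 6.** *If $n(u)=0$, then $\eta=g_{h(u)}$ on the block of $u$. In general,*
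$$\#\{f\in I\text{ over }u\}\le C(1+n(u)),\qquad|h(u)-h(v)|\le Cn(u)\ \text{ for neighbours }v\text{ of }u.\tag{6}$$

*Proof.* Consider two side-by-side columns $v$ and $v+e_i$ of the block. Call the edges between them rungs.

In each column, the broken vertical edges are alternately wrong and not wrong. In case 100, every broken rung is wrong. In case 111, the plaquette just above a broken rung is straight or contains a broken vertical edge. So the two columns and their rungs contain at most $C(1+n(u))$ broken edges. Their heights differ by at most one plus the number of broken rungs. This proves (6), except for the height bound when $n(u)=0$.

If $n(u)=0$, each column changes sign exactly once. In case 100 no rung is broken, so the heights agree. In case 111, say that the sign change in $v+e_i$ is $d$ units lower, in the coordinate $x_3$, than that in $v$.

- If $d<0$, some rung is wrong.
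- If $d=0$, the two broken vertical edges bound a straight plaquette.
- If $d\ge2$, two consecutive broken rungs bound a straight plaquette.

Hence $d=1$, which means that the heights agree. ∎

### 5.2 The contour

Let $o$ be the column of $x$, and let $\delta\le\frac14$ be a positive absolute constant, to be fixed in §5.4. **Among finite connected sets of columns containing $o$, choose $\Gamma$ to maximize $n(\Gamma)-\delta|\Gamma|$.** A maximizer exists because $n$ has finite support. Put
$$m=n(\Gamma),\qquad r(u)=\operatorname{dist}(u,\Gamma).$$
Comparison with $\{o\}$ gives $|\Gamma|\le1+m/\delta$. Comparison with $\Gamma\cup A$ gives
$$n(A\setminus\Gamma)\le\delta\,|A\setminus\Gamma|\quad\text{whenever $A$ is finite and $\Gamma\cup A$ is connected.}\tag{7}$$

Taking for $A$ a shortest path from $\Gamma$ to $u$ shows that $n(u)\le\delta r(u)$ for $u\notin\Gamma$. In particular, $n=0$ on the *collar* $\{r=1\}$.

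A *wall* is a connected component of $\{n>0\}$. Because of the collar, each wall lies inside $\Gamma$ or outside it. If $W$ is an outside wall and $u\in W$, then (7) gives $n(W)\le\delta(|W|+r(u))$. Since $|W|\le n(W)$, we get
$$|W|\le n(W)\le2\delta r(u).\tag{8}$$

### 5.3 Erasing the contour

By Lemma 6, on any $2\times2$ square of columns, either $h$ is constant or all four columns lie in one wall. Given a wall $W$, keep the increments of $h$ between side-by-side columns of $W$, and set all other increments to zero. These increments sum to zero around every square. They are therefore the increments of a unique finitely supported integer function $h_W$, and $h=\sum_Wh_W$.

Every outside wall has $h_W(o)=0$. Otherwise $W$ would meet a row through $o$ on both sides of $o$. It would then contain a column $u$ with $1\le r(u)\le|W|$, contrary to (8).

Let $k=\sum_{W\subset\Gamma}h_W$. This function has three properties.

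- It is constant on the block of each $u\notin\Gamma$. Indeed, either that block misses $\Gamma$, or $n(u)=0$.
- It equals $h$ on $\{r\le1\}$. Indeed, $h-k$ has no increments there and vanishes at $o$.
- Its total variation $\operatorname{Var}k=\sum|k(u)-k(v)|$, summed over side-by-side pairs, is at most $Cm$, by (6).

If $m=0$, then $k=0$, so $h(o)=n(o)=0$ and $\eta_x=g(x)$. We assumed otherwise, so $m\ge1$.

Define $\eta'$ by flattening $\Gamma$ and lowering every other column $u$ by $k(u)$:
$$\eta'_y=g(y)\quad(y\in u\in\Gamma),\qquad\eta'_y=\eta_{y+k(u)e_3}\quad(y\in u\notin\Gamma).$$
On the block of a collar column $u$ we have $\eta=g_{k(u)}$, so the two rules match. Consequently,
$$\begin{aligned}&\eta'=g\ \text{ on the block of each $u$ with } r(u)\le1,\\&\eta'\text{ is $\eta$ translated by }-k(u)e_3\ \text{ on the block of each }u\notin\Gamma.\end{aligned}\tag{9}$$

Let $I'$ be the cut of $\eta'$. For $f\in I$ over $u\notin\Gamma$, put $f'=f-k(u)e_3$. The map $f\mapsto f'$ is an adjacency-preserving bijection between the edges of $I$ and of $I'$ that are not over $\Gamma$.

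### 5.4 The new cut is an interface

*Connectedness.* The part of $I'$ over $\{r\le1\}$ is flat, hence connected. Given any other edge $f'$, follow a path in $I$ from $f$ to an edge over $\Gamma$, and stop when it first lies over the collar. Its image joins $f'$ to the flat part.

*A height bound.* We claim that, with $C_1$ independent of $\delta$,
$$|\ell(f')|=|\ell(f)-k(u)|\le C_1\delta\,r(u)\qquad(f\in I\text{ over }u\notin\Gamma).\tag{10}$$
Along a shortest path from the collar to $u$, the function $k$ is constant, and it equals $h$ at the start. So (6) and (7) give $|h(u)-k(u)|\le C\delta r(u)$.

If $n(u)=0$, then $\ell(f)=h(u)$ and (10) follows. Otherwise $u$ lies in a wall $W$. Take a shortest path in $I$ from $f$ to an edge $\tilde f$ over a column $v\notin W$. Then $v$ neighbours $W$, so $n(v)=0$ and $\ell(\tilde f)=h(v)$. By (6), both the length of this path and $|h(v)-h(u)|$ are at most $Cn(W)$. Thus $|\ell(f)-h(u)|\le Cn(W)$, and (8) proves (10).

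Now fix $\delta$ so that $C_1\delta\le1/24$. From here on, constants may depend on $\delta$. In particular, $|\Gamma|\le Cm$.

*Admissibility.* Only columns $u\notin\Gamma$ with $k(u)\ne0$ need checking. Take the half-row from $u$ given by Lemma 1(b). It must enter $\Gamma$, since $k$ is constant along it until then and has finite support. In the column just before it first does so, $\eta=g_{k(u)}$, so that column is not pinned.

Let $A_u$ be the segment from $u$ to the last unpinned column of the half-row. We have shown that
$$A_u\cup\Gamma\text{ is connected},\qquad r(u)\le|A_u|\le6\rho(u).\tag{11}$$
By (10), all edges of $I'$ over $u$ have $|\ell|\le\rho(u)/4$. So $\eta'=g$ at the sites of $u$ with $|\ell|\ge\rho(u)$, and these include all its sites outside $\Lambda$. Hence $\eta'$ is admissible, and $I'$ is an interface.

### 5.5 Energy

By (9), the costs in (5) over each $u\notin\Gamma$ are the same for $\eta$ and $\eta'$, and $\eta'$ has no costs over $\Gamma$. Each defect counted in $m$ lies over $\Gamma$, because $n=0$ on the collar, and it is counted at most nine times. Therefore
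$$H_0(I)-H_0(I')\ge\tau m/36.\tag{12}$$

To compare the $\psi$ terms, we first set aside the shifted columns where $I$ may be close to the boundary of $\Lambda$. Let $A$ be the union of the segments $A_u$ over all $u\notin\Gamma$ with $|k(u)|>\rho(u)/4$.

By (11), such a segment has size at most $24|k(u)|$, which is at most 24 times the variation of $k$ along its row. Segments in the same row and direction end at the same column, so they are nested. Hence $|A|\le48\operatorname{Var}k\le Cm$. Since $A\cup\Gamma$ is connected, (7) and (6) show that $I$ and $I'$ have at most $Cm$ edges over $A\cup\Gamma$. For these edges we use $|\psi|\le1+\theta$.

Now let $f\in I$ lie over $u\notin A\cup\Gamma$. We apply (4) with $z=-k(u)e_3$ and radius $r(u)/12-2$. The interfaces match on these balls by (9). If $z\ne0$, then $|\ell(f')|\le\rho(u)/4$ and $|k(u)|\le\rho(u)/4$, so both $f$ and $f'$ are within $\rho(u)/2+1$ of $p_u$. By (11) the radius is at most $\rho(u)/2-2$, so both balls lie in $\Lambda$. Thus
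$$|\psi(f,I)-\psi(f',I')|\le8(1+\theta)2^{-r(u)/12}.$$

At most $C(1+n(u))\le Cr(u)$ edges of $I$ lie over $u$, and at most $8r|\Gamma|$ columns have $r(u)=r$. Summing, we find that the two $\psi$ sums differ by at most $C(1+\theta)m$. Since $\theta=C\tau U^{-2}$, Proposition 5 and (12) give, for large $U_0$ and $\tau_0$,
$$\mu(I)\le e^{-\tau m/36+C(1+\theta)m}\mu(I')\le e^{-\tau m/40}\mu(I').\tag{13}$$

### 5.6 Entropy and conclusion

Given $m$ and $I'$, there are at most $C^m$ possibilities for $I$. We recover $I$ in three steps.

1. The set $\Gamma$ is connected, contains $o$ and has size at most $Cm$. There are at most $C^m$ choices.
2. The function $k$ is determined by its integer increments on at most $2|\Gamma|$ pairs, and their absolute values sum to at most $Cm$. There are at most $C^m$ choices. Now $I'$, $\Gamma$ and $k$ determine all edges of $I$ not over $\Gamma$.
3. The part of $I$ over $\{r\le1\}$ has at most $Cm$ edges. Since $I$ is connected, each of its components contains one of the known edges over the collar. Link those known edges in a chain, which raises the degree of the adjacency graph by at most two. The part becomes a connected set containing a given edge, so there are at most $C^m$ choices.

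Summing (13) and using $\sum_{I'}\mu(I')=1$, we obtain
$$\mu\big(\eta_x\ne g(x)\big)\le\sum_{m\ge1}C^me^{-\tau m/40}\le2Ce^{-\tau/40}.$$
Together with Lemma 3, this proves the theorem. ∎
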